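\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.1}
\allowdisplaybreaks
\def\A{{\cal A}}\def\B{{\cal B}}\def\C{{\cal C}}\def\D{{\cal D}}
\def\F{{\cal F}}\def\H{{\cal H}}\def\M{{\cal M}}\def\N{{\cal N}}
\def\O{{\cal O}}\def\P{{\cal P}}\def\Q{{\cal Q}}\def\U{{\cal U}}
\def\id{{\rm id}}\def\Tr{{\rm Tr}\,}\def\rank{{\rm rank}\,}\def\CPA{{\rm CPA}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\sub}[1]{\bigskip\noindent{\it #1}\medskip}

\begin{document}
\title{Gauge invariance and the variational principle in
Cuntz--Krieger--type $C^*$--algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\O_X$ be the Pimsner algebra defined by finitely many endomorphisms of a
unital exact $C^*$--algebra which jointly have zero entropy, and let $\theta$
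be its canonical completely positive map. Kerr and Pinzari proved the
variational principle for $\theta$ when the potential lies in a diagonal
subalgebra and satisfies two commutation conditions. We prove it for every
gauge-invariant self-adjoint potential. The main step shows that weak random
dephasing converts the mean entropy of an invariant state into
Sauvageot--Thouvenot entropy. Gauge invariance cannot be omitted: the
principle fails for a linear combination of generators and their adjoints over
a commutative coefficient algebra. Equilibrium states exist for all diagonal
potentials, but not for all gauge-invariant ones. The counterexample also
yields a translation-invariant pure state of a quantum spin chain with positive
mean entropy.
\end{abstract}

\section{Introduction}

By a theorem of Walters \cite{W}, the topological pressure of a continuous
function on a compact dynamical system is the least upper bound of its free
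energies. Both quantities have analogues for a unital completely positive
(u.c.p.)\ map $\theta$ of an exact $C^*$--algebra. The pressure $P_\theta(a)$
of a self-adjoint element was defined by Neshveyev and St\o rmer \cite{NS} and
by Kerr and Pinzari \cite{KP}, on the model of the Voiculescu--Brown entropy
\cite{V,B}. The free energy of an invariant state is
$h_\sigma(\theta)+\sigma(a)$, where $h_\sigma(\theta)$ is the
Sauvageot--Thouvenot entropy \cite{ST}, which for automorphisms of nuclear
algebras agrees with the entropy of Connes, Narnhofer, and Thirring (CNT)
\cite{CNT}. In this generality the variational principle is false, as certain
binary shifts show \cite[Ch.\ 12]{NS2}, and the problem is to find its range
of validity.

Moriya \cite{Mor} proved the principle for quantum spin lattices, and
Neshveyev and St\o rmer \cite{NS} for automorphisms which are asymptotically
Abelian with locality. Kerr and Pinzari \cite[Thm.\ 6.2]{KP} treated the
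canonical map of the Pimsner algebra $\O_X$ of a bimodule defined by
endomorphisms of a coefficient algebra $\A$, a system which is usually not
asymptotically Abelian. They assume that the entropy $ht(\A,X)$ of the
endomorphisms vanishes, that a certain sum of projections is invertible, and
that the potential $a$ belongs to a diagonal subalgebra $\D$ of the fixed-point
algebra $\O_X^{(0)}$ of the gauge action. They further assume that $a$ commutes
with $x_\alpha^*x_\alpha$ and $x_\alpha^*ax_\alpha$ for all long words
$x_\alpha$ in the generators. These conditions allow a reduction to commutative
subalgebras. Skalski and Zacharias \cite{SZ} later computed the pressure on
higher-rank graph algebras, also for potentials in the commutative diagonal.
We retain only the assumption $ht(\A,X)=0$ and prove the variational principle
for all self-adjoint $a\in\O_X^{(0)}$.

In Sect.\ 2 we fix notation and state this result (Theorem 2.1). In Sect.\ 3
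we bound the pressure of an arbitrary self-adjoint element from above in terms
of a mean entropy. Here we adapt the approximations of \cite{BG,PWY,KP} and
the averaging argument of Misiurewicz \cite{Mi}.

Sect.\ 4 contains the lower bound. For spin chains one cuts a state into
independent blocks. This is not possible in $\O_X$, where the underlying
subshift is arbitrary and the coefficients couple distant sites. We instead
erase the off-diagonal entries of the state on a sparse random set of blocks,
and couple the new state to the copy of the diagonal which the modular
conjugation places in the commutant. The first step is akin to the pinning
arguments of information theory \cite{Mon,BH}. The second uses decompositions
of the kind found in \cite{CNT}, together with a version of the entropic
certainty relation \cite{Col,MP,Ho}.

In Sect.\ 5 we show that the theorem does not extend to all self-adjoint
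elements of $\O_X$, even if $\A$ is commutative and the endomorphisms are
unital and injective (Theorem 5.1).

In the last section we discuss equilibrium states. They exist for every
potential in $\D$, and the pressure formula of \cite{KP} holds there without
commutation conditions. They need not exist for potentials in $\O_X^{(0)}$. We
deduce this from the existence of a translation-invariant pure state of a spin
chain with positive mean entropy (Prop.\ 6.2). Such a state disproves the zero
entropy density conjecture (see \cite{FZ,LL}).

\section{Pressure and entropy in bimodule algebras}

\noindent{\it 1.\ The algebras}\medskip

Let $\A$ be a unital exact $C^*$--algebra, let $\rho_1,\dots,\rho_d$ be
$^*$--endomorphisms of $\A$ whose kernels have zero intersection, and put
$q_i=\rho_i(1)$. These define a Hilbert bimodule
$X=q_1\A\oplus\dots\oplus q_d\A$. Its Pimsner algebra $\O_X$ \cite{P} is the
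universal $C^*$--algebra generated by a unital copy of $\A$ and partial
isometries $x_i$ with
$$tx_i=x_i\rho_i(t)\quad(t\in\A),\qquad x_i^*x_i=q_i,\qquad
\sum_ix_ix_i^*=1.$$
It is exact \cite{DS}. We let it act on the space $\H$ of its universal
representation, and set $\theta(b)=\sum_ix_ibx_i^*$.

For a word $\alpha=i_1\cdots i_n$ of length $|\alpha|=n$ put
$$x_\alpha=x_{i_1}\cdots x_{i_n},\quad p_\alpha=x_\alpha x_\alpha^*,\quad
\rho_\alpha(t)=x_\alpha^*tx_\alpha,\quad q_\alpha=\rho_\alpha(1).$$
The monomials $x_\alpha tx_\beta^*$, $t\in\A$, span a dense subalgebra. Those
with $|\alpha|=|\beta|=n$ span an algebra $\F_n$. The $\F_n$ increase, and
their union is dense in the fixed-point algebra $\O_X^{(0)}$ of the gauge
action, which fixes $\A$ and sends $x_i$ to $zx_i$. The average
$m_0:\O_X\to\O_X^{(0)}$ over this action commutes with $\theta$. The $p_\alpha$
generate the algebra $\C(\Lambda)$ of continuous functions on a subshift. This
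algebra commutes with $\A$, and $\theta$ acts on it by the shift $T$. Note that
$$\theta^n(f)x_\alpha=x_\alpha f,\qquad f\in\C(\Lambda),\ |\alpha|=n.
\eqno(2.1)$$

Write $\M_n=M_d({\mathbb C})^{\otimes n}$, with matrix units $e_{\alpha\beta}$
indexed by words of length $n$, and define
$$\Phi_n(b)=\sum_{\alpha,\beta} e_{\alpha\beta}\otimes x_\alpha^*bx_\beta,\qquad
\Psi_n(e_{\alpha\beta}\otimes b)=x_\alpha bx_\beta^*.$$
Then $\Psi_n:\M_n\otimes\B(\H)\to\B(\H)$ is u.c.p., and $\Phi_n$ is an
isomorphism of $\O_X$ onto the corner of $\M_n\otimes\O_X$ cut by $\Phi_n(1)$.
Moreover $\Psi_n\Phi_n=\id$, while $\Phi_n\Psi_n$ is compression by
$\Phi_n(1)$.

\sub{2.\ Pressure and entropies}

For a finite set $\Omega\subset\O_X$ and $\delta>0$, let $\CPA(\Omega,\delta)$
consist of the triples $(\phi,\psi,\B)$ with $\B$ finite-dimensional,
$\phi:\O_X\to\B$ and $\psi:\B\to\B(\H)$ u.c.p., and
$\|\psi\phi(b)-b\|<\delta$ on $\Omega$. Put
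$\Omega^{(n)}=\bigcup_{j<n}\theta^j(\Omega)$ and
$a^{(n)}=\sum_{j<n}\theta^j(a)$. The pressure of a self-adjoint $a$ is
$$P_\theta(a)=\sup_{\Omega,\delta}\,\limsup_n\frac1n\log\inf\big\{\Tr
e^{\phi(a^{(n)})}:(\phi,\psi,\B)\in\CPA(\Omega^{(n)},\delta)\big\},$$
where the trace is $1$ on minimal projections. Recall that
$\log\Tr e^b=\max_\varrho(S(\varrho)+\varrho(b))$, where $\varrho$ runs over
states and $S$ is the von Neumann entropy.

The condition $ht(\A,X)=0$ of \cite{KP} means the following. For every finite
$\Omega\subset\A$ and $\delta>0$ there are u.c.p.\ maps $\A\to\B_n\to\B(\H)$,
with $\B_n$ finite-dimensional and $\log\rank\B_n=o(n)$, whose composition is
within $\delta$ of the identity on
$\{\rho_\alpha(t):t\in\Omega,\ |\alpha|<n\}$.

We write $D(\varphi,\chi)$ for the relative entropy of positive functionals,
which is $\Tr\varphi(\log\varphi-\log\chi)$ in finite dimensions. We use its
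standard properties \cite[Ch.\ 5]{OP}. It decreases under composition with
u.c.p.\ maps, is jointly convex and weak$^*$ lower semicontinuous, and is the
limit of its restrictions to an increasing sequence of unital subalgebras with
dense union. It also satisfies Donald's identity
$\sum_iD(\varphi_i,\chi)=\sum_iD(\varphi_i,\varphi)+D(\varphi,\chi)$, where
$\varphi=\sum_i\varphi_i$.

Let $\N$ and $\C$ be unital $C^*$--algebras with $\C$ commutative, $\lambda$ a
state on $\N\otimes\C$, and $\P$ a finite partition of the unit of $\C$ into
projections. Let $H_\lambda(\P)$ be the Shannon entropy of $\P$, and put
$$H_\lambda(\P|\N)=-\sum_{p\in\P}
D\big(\lambda(\,\cdot\otimes p),\lambda(\,\cdot\otimes1)\big).$$
If $\N$ is finite-dimensional this is the usual quantum conditional entropy.
Hence, for finite-dimensional $\B$ and $\B'$, strong subadditivity and the
Araki--Lieb inequality \cite{OP} give
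\begin{gather}
H_\lambda(\P\vee\Q|\B)\leq H_\lambda(\P|\B)+H_\lambda(\Q|\B),\tag{2.2}\\
H_\lambda(\P|\B)\geq H_\lambda(\P)-S(\lambda|_\B),\tag{2.3}\\
H_\lambda(\P|\B\otimes\B')\geq H_\lambda(\P|\B)-2\log\rank\B'.\tag{2.4}
\end{gather}
The binary entropy function is denoted by $H_2$.

A {\it stationary coupling} for a $\theta$--invariant state $\sigma$ consists
of a unital commutative $C^*$--algebra $\C$, a unital endomorphism $\varsigma$
of $\C$, and a $\theta\otimes\varsigma$--invariant state $\lambda$ on
$\O_X\otimes\C$ which restricts to $\sigma$. Put
$\P^{(n)}=\bigvee_{j<n}\varsigma^j\P$ and
$h_\lambda(\P)=\lim\frac1nH_\lambda(\P^{(n)})=\inf\frac1nH_\lambda(\P^{(n)})$.
The Sauvageot--Thouvenot entropy $h_\sigma(\theta)$ \cite{ST,KP} is the
supremum, over all couplings and partitions, of
$$h'(\P,\lambda)=h_\lambda(\P)-H_\lambda(\P|\O_X).$$

A state $\omega$ on $\O_X$ induces states
$\omega^{[n]}=\omega\Psi_n(\,\cdot\otimes1)$ on $\M_n$. The marginal of
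$\omega^{[n]}$ on the factors $j+1,\dots,j+L$ is $(\omega\theta^j)^{[L]}$. Thus
a $\theta$--invariant state $\sigma$ induces a shift-invariant state of a spin
chain, with mean entropy
$$s(\sigma)=\lim_n\tfrac1nS(\sigma^{[n]})=\inf_n\tfrac1nS(\sigma^{[n]}).$$
The function $s$ is affine and weak$^*$ upper semicontinuous. We may therefore
define, for self-adjoint $a\in\O_X$,
$$p(a)=\max_\sigma\,(s(\sigma)+\sigma(a)).$$
Here and below $\sigma$ ranges over the $\theta$--invariant states of $\O_X$.
Our main result is the following.

\stmt{Theorem 2.1}{Suppose that $ht(\A,X)=0$. Then for every self-adjoint
$a\in\O_X^{(0)}$,
$$P_\theta(a)=\sup_\sigma\,(h_\sigma(\theta)+\sigma(a))=p(a).$$}

\noindent{\it Example.} The hypothesis holds whenever $\A$ is
finite-dimensional, and so for all Cuntz--Krieger algebras. It also holds for
the Matsumoto algebras of sofic shifts and $\beta$--shifts
\cite[Cor.\ 6.15]{KP}.\medskip

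The proof occupies Sects.\ 3 and 4, throughout which we assume $ht(\A,X)=0$.

\section{Variational inequalities}

We shall use the following estimate (cf.\ \cite[Lemma 6.8]{KP}). Let
$\Upsilon:\O_X\to\B(\H)$ be u.c.p., let $\|b\|\leq1$, and let each of $p,q$ be
a projection or a self-adjoint unitary. If $\Upsilon$ moves each of $p,b,q$ by
at most $\delta$, then
$$\|\Upsilon(pbq)-pbq\|\leq\delta+4\sqrt\delta.\eqno(3.1)$$
Indeed, in a Stinespring dilation $\Upsilon=V^*\pi(\cdot)V$ one has
$\|\pi(p)V-Vp\|^2\leq3\delta$, and likewise for $q$.

\stmt{Lemma 3.1}{Let $\Omega\subset\O_X$ be finite and $\delta>0$. For large
$n$ there are finite-dimensional algebras $\B_n$, triples
$(\phi_n,\psi_n,\M_n\otimes\B_n)\in\CPA(\Omega^{(n)},\delta)$, and projections
$R_n\in\M_n\otimes\B_n$ such that
\begin{description}
\item{\rm(a)} $\log\rank\B_n=o(n)$;
\item{\rm(b)} $\psi_n=\Psi_n(\id\otimes\psi_n')$ for a u.c.p.\ map
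$\psi'_n:\B_n\to\B(\H)$;
\item{\rm(c)} $\|\psi_n(1-R_n)\|\to0$;
\item{\rm(d)} $\|R_n(\phi_n\Psi_n(c\otimes1)-c\otimes1)R_n\|\to0$ uniformly
for $c$ in the unit ball of $\M_n$.
\end{description}}

\pf By linearity and density it suffices to treat a finite set of monomials
$x_\alpha tx_\beta^*$ with $\|t\|\leq1$ and $|\alpha|,|\beta|\leq k$. Put
$l=\lceil\sqrt n\,\rceil$, and let $W$ be the set of words $\mu$ with
$n+k\leq|\mu|<n+k+l$.

By hypothesis and a diagonal argument there are positive $\epsilon_n\to0$ and
u.c.p.\ maps $\phi':\A\to\B'$, $\psi':\B'\to\B(\H)$, depending on $n$, with
$\log\rank\B'=o(n)$ and the following property: $\psi'\phi'$ moves $q_\mu$ and
$\rho_\mu(t)$ by at most $\epsilon_n$ whenever $|\mu|<n+k+l$ and $t$ is one of
the given coefficients. Extend $\phi'$ to $\O_X$ by Arveson's theorem. Define
$\Sigma:\O_X\to M_W\otimes\O_X$ and $\tilde\Sigma:M_W\otimes\B(\H)\to\B(\H)$ by
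$$\Sigma(b)=\sum_{\mu,\nu\in W}e_{\mu\nu}\otimes m_0(x_\mu^*bx_\nu),\qquad
\tilde\Sigma(e_{\mu\nu}\otimes b)=l^{-1}x_\mu bx_\nu^*.$$
Both maps are completely positive and $\tilde\Sigma$ is unital. The element
$Q=\Sigma(1)=\sum e_{\mu\mu}\otimes q_\mu$ is a projection with
$\tilde\Sigma(1-Q)=0$. Fix a state $\chi$ of $\O_X$ and put
$$\phi_n(b)=(\id\otimes\phi')\big(\Sigma(b)+\chi(b)(1-Q)\big),\qquad
\psi_n=\tilde\Sigma(\id\otimes\psi').$$
Splitting off the first $n$ letters identifies $M_W$ with
$\M_n\otimes M_{W_0}$, where $\log|W_0|=O(\sqrt n)$. So (a) and (b) hold with
$\B_n=M_{W_0}\otimes\B'$.

The positive element $Y=(\id\otimes\phi')(1-Q)$ satisfies
$\|\psi_n(Y)\|\leq\epsilon_n$. Let $b=\theta^j(x_\alpha tx_\beta^*)$ with
$j<n$. Then $\tilde\Sigma\Sigma(b)=(1-r/l)b$, where
$r=\big||\alpha|-|\beta|\big|$. The $(\mu,\nu)$ entry of $\Sigma(b)$ vanishes
unless $\mu=\gamma\alpha\mu'$ and $\nu=\gamma\beta\mu'$ with $|\gamma|=j$, in
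which case it is $q_\mu\rho_{\mu'}(t)q_\nu$. Each row and each column thus has
at most one nonzero entry, so by (3.1) the map $\id\otimes\psi'\phi'$ moves
$\Sigma(b)$ by at most $\epsilon_n+4\sqrt{\epsilon_n}$. Hence
$\|\psi_n\phi_n(b)-b\|\to0$ uniformly in $j<n$.

Let $R_n$ be the spectral projection of $Y$ for $[0,\sqrt{\epsilon_n}]$. Then
$1-R_n\leq Y/\sqrt{\epsilon_n}$, which gives (c). Finally,
$\Sigma\Psi_n(c\otimes1)=Q(c\otimes1)Q$, and the completely positive
contraction $R_n(\id\otimes\phi')(\cdot)R_n$ sends $1-Q$ to an element of norm
at most $\sqrt{\epsilon_n}$. The Cauchy--Schwarz inequality now gives
(d).\done

\stmt{Lemma 3.2}{For any states $\omega_n$ on $\O_X$ and any self-adjoint
$a\in\O_X$,
$$\limsup_n\frac1n\big(S(\omega_n^{[n]})+\omega_n(a^{(n)})\big)\leq p(a).$$}

\pf Put $\bar\omega_n=\frac1n\sum_{j<n}\omega_n\theta^j$. Along a subnet which
realizes the upper limit, $\bar\omega_n$ converges to an invariant state
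$\sigma$. Fix $L$. Apply subadditivity of $S$ to each of the $L$ ways of
cutting $\{1,\dots,n\}$ into intervals of length $L$ and two end pieces.
Averaging, and then using concavity, we get
$$S(\omega_n^{[n]})\leq\frac1L\sum_{j<n}S\big((\omega_n\theta^j)^{[L]}\big)
+2L\log d\leq\frac nLS(\bar\omega_n^{[L]})+2L\log d.$$
So the upper limit is at most $\frac1LS(\sigma^{[L]})+\sigma(a)$ for every
$L$.\done

\stmt{Proposition 3.3}{$P_\theta(a)\leq p(a)$ for every self-adjoint
$a\in\O_X$.}

\pf Given $\Omega$ and $\delta$, apply Lemma 3.1 with $\delta/2$. Choose a
state $\chi_n$ on the corner cut by $R_n$, and define u.c.p.\ maps into and out
of this corner by
$$\hat\phi_n=R_n\phi_n(\cdot)R_n,\qquad
\hat\psi_n=\psi_n+\chi_n(\cdot)\psi_n(1-R_n).$$
By (c) and the Cauchy--Schwarz inequality,
$\|\hat\psi_n\hat\phi_n-\psi_n\phi_n\|\to0$. So these maps give an element of
$\CPA(\Omega^{(n)},\delta)$ for large $n$. Take a state $\varrho_n$ of the
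corner such that, with $\omega_n=\varrho_n\hat\phi_n$,
$$\log\Tr e^{\hat\phi_n(a^{(n)})}=S(\varrho_n)+\omega_n(a^{(n)}).$$
By (d), the marginal of $\varrho_n(R_n\cdot R_n)$ on $\M_n$ is at norm distance
$o(1)$ from $\omega_n^{[n]}$. Subadditivity, (a), and Fannes' inequality
\cite{OP} yield $S(\varrho_n)\leq S(\omega_n^{[n]})+o(n)$. Now apply Lemma
3.2.\done

The first assertion of the next proposition is the variational inequality of
\cite[Sect.\ 4]{KP}. We give a proof which also yields the second. In the
latter, $\lambda$ is transported to $\M_n\otimes\C$ by
$\Psi_n(\,\cdot\otimes1)$.

\stmt{Proposition 3.4}{Let $\sigma$ be invariant and $a\in\O_X$ self-adjoint.
Then $h_\sigma(\theta)+\sigma(a)\leq P_\theta(a)$. Moreover, for every
stationary coupling $\lambda$ and partition $\P$,
$$\limsup_n\frac1nH_\lambda(\P^{(n)}|\M_n)\leq H_\lambda(\P|\O_X).\eqno(3.2)$$}

\pf Let $\epsilon>0$. By lower semicontinuity of $D$ there are a finite set
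$\Omega\ni a$ and $0<\delta<\epsilon$ such that
$H_{\lambda'}(\P|\O_X)\leq H_\lambda(\P|\O_X)+\epsilon$ for every state
$\lambda'$ which is within $\delta$ of $\lambda$ on the elements $b\otimes p$,
$b\in\Omega$, $p\in\P$.

Extend $\lambda$ to a state of $\B(\H)\otimes\C$. Let
$(\phi,\psi,\B)\in\CPA(\Omega^{(n)},\delta)$ and put
$\hat\lambda=\lambda(\psi\otimes\id)$. For $j<n$, stationarity allows us to
take $\lambda'=\hat\lambda(\phi\theta^j\otimes\varsigma^j)$. By monotonicity
$H_{\hat\lambda}(\varsigma^j\P|\B)\leq H_\lambda(\P|\O_X)+\epsilon$, and so by
(2.2)
$$H_{\hat\lambda}(\P^{(n)}|\B)\leq n(H_\lambda(\P|\O_X)+\epsilon).\eqno(3.3)$$
By (2.3), $S(\hat\lambda|_\B)\geq n(h'(\P,\lambda)-\epsilon)$. Therefore
$$\log\Tr e^{\phi(a^{(n)})}\geq n(h'(\P,\lambda)+\sigma(a)-2\epsilon),$$
which proves the first assertion. For the second, apply (3.3) to the triples of
Lemma 3.1 and use (a), (b), and (2.4).\done

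\section{The variational principle}

\noindent{\it 1.\ Random dephasing}\medskip

Fix a state $\sigma$ which is invariant under both $\theta$ and the gauge
action, and let $\mu$ be its restriction to $\C(\Lambda)$. Put
$$\kappa_n=-\sum_{|\alpha|=n}\sigma(p_\alpha)\log\sigma(p_\alpha)
-S(\sigma^{[n]})\geq0,\qquad
\kappa=\lim_n\frac{\kappa_n}n=h_\mu(T)-s(\sigma).$$
Fix also $L\in{\mathbb N}$ and $0<u\leq1$. For $j\geq1$ define commuting
u.c.p.\ maps of $\B(\H)$, which preserve $\O_X$, by
$$E_j(b)=\sum_{|\alpha|=L}\theta^{(j-1)L}(p_\alpha)\,b\,
\theta^{(j-1)L}(p_\alpha),\qquad G_j=(1-u)\,\id+uE_j.$$
We have $E_1\theta^L=\theta^L$. By (2.1), $E_{j+1}\theta^L=\theta^LE_j$, and
$E_j$ is the identity on $\F_{kL}$ for $j>k$. Hence the gauge-invariant states
$\tau_m=\sigma G_1\cdots G_m$ satisfy $\tau_m\theta^L=\tau_{m-1}$ and converge
weak$^*$ to a $\theta^L$--invariant state $\tau$. This state restricts to $\mu$
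on $\C(\Lambda)$, and since $G_jE_j=E_j$ it satisfies
$$\tau\geq u\,\tau E_j,\qquad j\geq1.\eqno(4.1)$$
The point of the next lemma is that the relative entropy is computed on all of
$\O_X$, while the bound involves only the spin chain.

\stmt{Lemma 4.1}{For every $k\geq1$,
$$D(\tau,\tau E_k)\leq\kappa_L+u^{-1}(L\kappa-\kappa_L).$$}

\pf Let $c<D(\tau,\tau E_k)$. Choose a finite set $\Omega$ and $\delta>0$ such
that $D(\tau',\tau'')>c$ for all states $\tau',\tau''$ which on $\Omega$ are
within $2\delta$ of $\tau,\tau E_k$, respectively. Apply Lemma 3.1 with
$n=mL$, extend $\sigma$ to a state of $\B(\H)$, and put
$\varrho=\sigma\psi_n$. The marginal of $\varrho$ on $\M_n$ is $\sigma^{[n]}$.

For $j\leq m$ let $E_j$ also denote the map of $\M_L^{\otimes m}\otimes\B_n$
which deletes the off-diagonal entries in the $j$th factor, and define $G_j$
accordingly. Lemma 3.1(b) gives $\psi_nE_j=E_j\psi_n$. Put
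$\varrho'=\varrho G_1\cdots G_m$. For $0\leq j\leq m-k$, the states
$$\varrho'\phi_n\theta^{jL}\quad\text{and}\quad
\varrho'E_{j+k}\phi_n\theta^{jL}$$
are therefore within $\delta$ of $\tau_{m-j}$ and $\tau_{m-j}E_k$ on $\Omega$.
By monotonicity, $D(\varrho',\varrho'E_{j+k})>c$ as soon as $m-j$ exceeds a
constant independent of $m$. Thus
$$\sum_{j=1}^mD(\varrho',\varrho'E_j)\geq mc-O(1).\eqno(4.2)$$

For $I\subset\{1,\dots,m\}$ write $E_I=\prod_{j\in I}E_j$. Let $I_v$ be the
random subset which contains each index independently with probability $v$,
and put $f(v)={\mathbb E}\,S(\varrho E_{I_v})$. Since $E_j$ is a
trace-preserving conditional expectation,
$S(\varphi E_j)-S(\varphi)=D(\varphi,\varphi E_j)$ for every state $\varphi$.
Differentiating the polynomial $f$ thus gives
$$f'(v)=\sum_{j=1}^m{\mathbb E}\,
D\big(\varrho E_{I_v\setminus\{j\}},\varrho E_{I_v\cup\{j\}}\big).$$
As the $E_j$ commute, monotonicity of $D$ shows that $f'$ is nonincreasing.
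Restricting the $j$th term to the $j$th factor shows that $f'\geq m\kappa_L$.
Consequently
$$uf'(u)+(1-u)m\kappa_L\leq f(1)-f(0)\leq\kappa_{mL}+2\log\rank\B_n.
\eqno(4.3)$$
The last inequality holds because discarding $\B_n$ changes an entropy by at
most $\log\rank\B_n$. Finally, $\varrho'={\mathbb E}\,\varrho E_{I_u}$, so by
joint convexity the left side of (4.2) is at most $f'(u)$. Divide (4.3) by $m$
and let $m\to\infty$ to obtain $uc+(1-u)\kappa_L\leq L\kappa$.\done

\sub{2.\ A coupling with the commutant}

The following is a form of the certainty relation, which is proved in finite
dimensions in \cite{Col,MP} and for inclusions of finite index in \cite{Ho}. We
supply the argument for the case we need.

\stmt{Lemma 4.2}{Let $M$ be a von Neumann algebra with a cyclic and separating
unit vector $\xi$, vector state $\varphi$, and modular conjugation $J$. Let
$p_1,\dots,p_r\in M$ be projections with sum $1$. Put $E(b)=\sum_ip_ibp_i$ and
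$\varphi_i(b)=\langle bJp_iJ\xi,\xi\rangle$. Then
$$-\sum_iD(\varphi_i,\varphi)=D(\varphi,\varphi E).$$}

\pf We use two facts on spatial derivatives. If $\chi,\chi'$ are faithful
normal positive functionals on a von Neumann algebra $N$ and its commutant,
then $d\chi'/d\chi=(d\chi/d\chi')^{-1}$ \cite[Thm.\ 9]{Co}. If moreover $\chi'$
is given by a vector $\eta$, and $\omega_\eta$ is the functional on $N$ given
by $\eta$, then
$D(\omega_\eta,\chi)=-\langle\log(d\chi/d\chi')\eta,\eta\rangle$
\cite[Ch.\ 5]{OP}.

Let $\varphi'$ and $\varphi_i'$ be the functionals on $M'$ given by $\xi$ and
$p_i\xi$. By definition, $\Delta=d(\varphi E)/d\varphi'$ is the operator
associated with the closure of the quadratic form
$$b\xi\mapsto\varphi E(bb^*)=\sum_i\varphi(p_ibb^*p_i),\qquad b\in M.$$
This is the direct sum of the forms $p_ib\xi\mapsto\varphi(p_ibb^*p_i)$ on the
ranges of the $p_i$. Hence $\Delta=\bigoplus_i\Delta_i$, where $\Delta_i$ is
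the spatial derivative of $\varphi|_{p_iMp_i}$ with respect to $\varphi'$.
Here the commutant $M'p_i$ of $p_iMp_i$ is identified with the direct summand
of $M'$ cut by the central support of $p_i$. This summand carries
$\varphi'_i$. Applying the two facts to $N=M'p_i$ and $\eta=p_i\xi$, we get
$D(\varphi'_i,\varphi')=\langle\log\Delta_i\,p_i\xi,p_i\xi\rangle$. Therefore
$$\sum_iD(\varphi_i',\varphi')=\langle\log\Delta\,\xi,\xi\rangle
=-D(\varphi,\varphi E),$$
all terms being finite since $\varphi\leq r\,\varphi E$. The anti-isomorphism
$b\mapsto Jb^*J$ carries $\varphi_i,\varphi$ to $\varphi_i',\varphi'$ and
preserves relative entropy.\done

\stmt{Proposition 4.3}{The $\theta$--invariant state
$\bar\tau=\frac1L\sum_{j<L}\tau\theta^j$ satisfies
$$h_{\bar\tau}(\theta)\geq h_\mu(T)-\frac1L\sup_kD(\tau,\tau E_k)-H_2(1/L).$$}

\pf We first dilate $\theta^L$ to an automorphism. Let $\N$ be the inductive
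limit of the algebras $\N_k=\M_{kL}\otimes\O_X$, $k\geq0$, under the maps
$c\mapsto1_{\M_L}\otimes c$. Since
$\Psi_{(k+1)L}(1\otimes c)=\theta^L\Psi_{kL}(c)$, the states $\tau\Psi_{kL}$
define a state $\varphi$ on $\N$. The maps $\id\otimes\Phi_L:\N_k\to\N_{k+1}$
define an isomorphism $\Gamma$ of $\N$ onto $\Gamma(1)\N\Gamma(1)$, and
$\varphi\Gamma=\varphi$. For $b\in\O_X=\N_0$ we have
$$\Gamma^k(b)=\Phi_{kL}(b),\qquad\Gamma(\theta^L(b))=\Gamma(1)\,b\,\Gamma(1).
\eqno(4.4)$$

Let $e\in\N^{**}$ be the support of $\varphi$. Then $e\leq\Gamma(1)$. The
normal extension of $\Gamma$ is a state-preserving isomorphism onto a corner
containing $e$, so it fixes $e$. It therefore restricts to a
$\varphi$--preserving automorphism of $M=e\N^{**}e$. Let $\Theta$ be the
inverse of this automorphism. By (4.4), the u.c.p.\ map $\iota:\O_X\to M$,
$\iota(b)=ebe$, satisfies $\iota\theta^L=\Theta\iota$.

Let $\tilde E_j$ be the map of $\N$ given by $\id\otimes E_j$ on each $\N_k$.
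By (2.1), $\Psi_{kL}\tilde E_j=E_{j+k}\Psi_{kL}$. Hence
$\varphi\geq u\,\varphi\tilde E_j$ by (4.1), and
$$D(\varphi,\varphi\tilde E_1)=\lim_kD(\tau\Psi_{kL},\tau E_{k+1}\Psi_{kL})
\leq\sup_kD(\tau,\tau E_k).\eqno(4.5)$$
If $p$ is one of the projections defining $E_j$, the domination gives
$\varphi(p(1-e)p)=0$. Thus $(1-e)pe=0$, and $p$ commutes with $e$. It follows
that $\iota$ is multiplicative on $\C(\Lambda)$.

Represent $M$ on the GNS space of $\varphi$, with vector $\xi$ and modular
conjugation $J$, and define a state on $\O_X\otimes\C(\Lambda)$ by
$$\lambda(b\otimes f)=\langle\iota(b)J\iota(f)^*J\xi,\xi\rangle.$$
Its marginals are $\tau$ and $\mu$. It is $\theta^L\otimes\theta^L$--invariant,
because the canonical unitary implementing $\Theta$ commutes with $J$. The
partition $\P_k=\{\theta^{kL}(p_\alpha):|\alpha|=L\}$ has
$h_\lambda(\P_k)=Lh_\mu(T)$ with respect to $\theta^L$.

Define functionals on $\N$ by
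$\varphi_\alpha(c)=\langle ece\,J\iota(p_\alpha)J\xi,\xi\rangle$. By (4.4),
$\lambda(b\otimes\theta^{kL}(p_\alpha))=\varphi_\alpha(\Phi_{kL}(b))$. As
$e\leq\Gamma^k(1)=\Phi_{kL}(1)$, the composition of this functional of $b$ with
$\Psi_{kL}$ is $\varphi_\alpha|_{\N_k}$. Monotonicity and Lemma 4.2 now give
\begin{align}
\limsup_kH_\lambda(\P_k|\O_X)&\leq
-\lim_k\sum_\alpha D(\varphi_\alpha|_{\N_k},\varphi|_{\N_k})\notag\\
&=-\sum_\alpha D(\varphi_\alpha,\varphi)=D(\varphi,\varphi\tilde E_1).\tag{4.6}
\end{align}
Here we have used that all functionals in the last line are supported under
$e$, so that their relative entropies may be computed in $M$.

It remains to pass from $\theta^L$ to $\theta$. On the direct sum $\C$ of $L$
copies of $\C(\Lambda)$ put
$\varsigma(f_0,\dots,f_{L-1})=(f_1,\dots,f_{L-1},\theta^L(f_0))$. Then
$$\bar\lambda\big(b\otimes(f_0,\dots,f_{L-1})\big)
=\frac1L\sum_{j<L}\lambda(\theta^j(b)\otimes f_j)$$
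is a stationary coupling for $\bar\tau$. Let $\Q_k$ consist of the projections
$(p,0,\dots,0)$, $p\in\P_k$, together with $(0,1,\dots,1)$. On each summand,
$\Q_k^{(nL)}$ refines $n$ consecutive $\theta^L$--translates of $\P_k$. Hence
$h_{\bar\lambda}(\Q_k)\geq h_\mu(T)$. Donald's identity, and the bound
$D(\chi,\bar\tau)\geq\chi(1)\log\chi(1)$ for $\chi=\tau/L$ and
$\chi=\bar\tau-\tau/L$, give
$$H_{\bar\lambda}(\Q_k|\O_X)\leq\frac1LH_\lambda(\P_k|\O_X)+H_2(1/L).$$
Let $k\to\infty$ and use (4.5) and (4.6).\done

\noindent{\it Proof of Theorem 2.1.} By Props.\ 3.3 and 3.4 we need only show
that $p(a)\leq\sup_\sigma(h_\sigma(\theta)+\sigma(a))$. Let $\sigma$ attain the
maximum $p(a)$. Since $a\in\O_X^{(0)}$, we may replace $\sigma$ by $\sigma m_0$
and assume that it is gauge-invariant.

As $\kappa_L/L\to\kappa$, we can choose $u_L\in(0,1]$ such that $u_L\to0$ and
$u_L^{-1}(\kappa-\kappa_L/L)\to0$. Let $\sigma_L$ be the state $\bar\tau$
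obtained from the parameters $L$ and $u_L$. By Lemma 4.1 and Prop.\ 4.3,
$$\liminf_Lh_{\sigma_L}(\theta)\geq h_\mu(T)-\kappa=s(\sigma).$$
If $b\in\F_k$ and $j\leq L-k$, then $\theta^j(b)\in\F_L$, and so
$\tau\theta^j(b)=\sigma G_1\theta^j(b)$. Therefore
$$|\sigma_L(b)-\sigma(b)|\leq2\|b\|(u_L+k/L).$$
By density $\sigma_L(a)\to\sigma(a)$, and the theorem follows.\done

\noindent{\it Remark.} The formula $P_\theta(a)=p(a)$ shows that the pressure
is convex and subadditive on the self-adjoint part of $\O_X^{(0)}$. For these
potentials this answers the question at the end of \cite[Sect.\ 3]{KP}.

\section{Potentials which are not gauge-invariant}

Props.\ 3.3 and 3.4 apply to every self-adjoint element of $\O_X$, and one
might expect the same of the variational principle. This is not the case.

\stmt{Theorem 5.1}{There are a separable unital commutative $C^*$--algebra $\A$
and unital injective endomorphisms $\rho_1,\dots,\rho_4$ with $ht(\A,X)=0$ such
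that $a=\sqrt2\,(x_1+x_2+x_1^*+x_2^*)$ satisfies
$$\sup_\sigma\,(h_\sigma(\theta)+\sigma(a))\leq4<P_\theta(a).$$}

The operator $\theta^j(x_i)$ inserts a letter and so displaces all later
letters. A state in which it has large expectation can therefore store little
information at fixed positions, and this bounds the free energies. On the other
hand, a single element of $\A$ can copy the displaced information to fixed
positions, where it contributes to the pressure. We treat these two points in
turn.

\sub{1.\ A bound for the entropy}

Suppose that all $q_i=1$. Then $\theta$ is an endomorphism, and the maps
$\Psi_n(\,\cdot\otimes1)$ identify $M_d({\mathbb C})^{\otimes\mathbb N}$ with a
subalgebra $\U$ of $\O_X$. Let $v$ be an isometry in the linear span of the
$x_i$, and put $z_n=\frac1n\sum_{j<n}\theta^j(v)$. Since $\theta(b)v=vb$,
$$\theta^{m+1}(b)z_n=z_n\theta^m(b),\qquad b\in\O_X,\ m\geq n.\eqno(5.1)$$

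\stmt{Lemma 5.2}{Suppose also that $ht(\A,X)=0$. For every invariant state
$\sigma$ the limit $\vartheta(\sigma)=\lim_n\sigma(z_n^*z_n)$ exists, depends
only on $\sigma|_\U$, and is at least $|\sigma(v)|^2$. Moreover
$$h_\sigma(\theta)\leq(1-\vartheta(\sigma))\log d.$$}

\pf Let $\lambda$ be a stationary coupling for $\sigma$, with GNS vector $\xi$.
Put $\Theta=\theta\otimes\varsigma$, and let $e$ be the projection onto the
fixed vectors of the isometry $c\xi\mapsto\Theta(c)\xi$. By the mean ergodic
theorem $z_n\xi\to\zeta:=ev\xi$. So $\vartheta=\vartheta(\sigma)$ exists, and
$\vartheta=\|\zeta\|^2\geq|\langle\zeta,\xi\rangle|^2=|\sigma(v)|^2$. It
depends only on $\sigma|_\U$ because $z_n^*z_n\in\U$.

The functional $\lambda'(c)=\langle c\zeta,\zeta\rangle$ on $\U\otimes\C$ is
$\Theta$--invariant. As $\theta^j(v)$ commutes with $\M_k$ for $j\geq k$, we
have $\|[z_n,c]\|\to0$ for $c\in\U\otimes\C$. Hence $\lambda'\leq\lambda$ and
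$\lambda'(c)=\lim_n\langle c\xi,z_n^*z_n\xi\rangle$. Replacing $c$ by its
Ces\`aro means, we obtain
$$\lambda'(c)=\lim_n\langle ec\xi,z_n^*z_n\xi\rangle.\eqno(5.2)$$
Now let $c=b\otimes f$. By (5.1), as $n\to\infty$ we have, uniformly in
$m\geq n$,
$$\lambda'(\theta(b)\otimes f)=\lambda'(\theta^{m+1}(b)\otimes\varsigma^m(f))
=\langle\Theta^m(c)\xi,z_n^*z_n\xi\rangle+o(1).$$
Averaging over $m$ and comparing with (5.2) gives
$\lambda'(\theta(b)\otimes f)=\lambda'(b\otimes f)$. Together with
$\Theta$--invariance, this shows that $\lambda'$ is invariant under
$\id\otimes\varsigma$.

Thus on $\U\otimes\C$ we can write
$\lambda=\vartheta\lambda_1+(1-\vartheta)\lambda_2$, omitting a term of weight
zero, where $\lambda_1,\lambda_2$ are $\Theta$--invariant states and
$\lambda_1$ is also $\id\otimes\varsigma$--invariant. Let $\P$ be a partition.
The extra invariance, with (2.2) and (2.3), gives for every $k$
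$$kH_{\lambda_1}(\P^{(n)}|\M_n)\geq H_{\lambda_1}(\P^{(kn)}|\M_n)
\geq kn\,h_{\lambda_1}(\P)-n\log d.$$
So $H_{\lambda_1}(\P^{(n)}|\M_n)\geq nh_{\lambda_1}(\P)$. By (2.3) we also have
$H_{\lambda_2}(\P^{(n)}|\M_n)\geq nh_{\lambda_2}(\P)-n\log d$. Conditional
entropy is concave in the state and $h_\lambda(\P)$ is affine, so
$$\tfrac1nH_\lambda(\P^{(n)}|\M_n)\geq h_\lambda(\P)-(1-\vartheta)\log d.$$
By (3.2), $h'(\P,\lambda)\leq(1-\vartheta)\log d$.\done

\sub{2.\ The coefficient algebra}

We index the four generators by the letters $(c,\varepsilon)\in\{0,1\}^2$ in
lexicographic order. We call a letter {\it marked} if $c=1$, and call
$\varepsilon$ its {\it bit}. Put $K=2^{16}$ and $\ell=K^2$, and identify
$\{0,\dots,K-1\}$ with $\{0,1\}^{16}$ by binary expansion. For a finite word
$\alpha$ we use the following notation.
\begin{itemize}
\item $N(\alpha)$ is the number of marked letters, and
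$\Delta(\alpha)=\ell N(\alpha)-|\alpha|$.
\item For $1\leq r\leq N(\alpha)$, the {\it gap} $g_r(\alpha)$ is the position
of the $r$th marked letter minus that of the preceding one, or minus $0$ if
$r=1$. Its {\it label} is
$y_r(\alpha)=\lfloor g_r(\alpha)/2K\rfloor\bmod K$. For $r>N(\alpha)$ we put
$y_r(\alpha)=0$.
\item For $j\geq0$, $\varepsilon_j(\alpha)\in\{0,1\}^{16}$ lists the bits at
positions $j+1,\dots,j+16$, a missing letter counting as $0$.
\end{itemize}
Let $C>0$ be a constant, to be chosen later. We say that $\alpha$ is
{\it admissible} if $|\Delta(\beta)|\leq C|\beta|^{2/3}$ for every prefix
$\beta$ of $\alpha$. Put
$$t(\alpha)=(-1)^{\sum_{r\geq1}y_r(\alpha)\cdot\varepsilon_{r\ell}(\alpha)}$$
if $\alpha$ is admissible, and $t(\alpha)=1$ otherwise.

Let $Y$ be the set of pairs $(w,m)$, where $w$ is a finite word and $m\geq0$ an
integer. For each letter $i$ define a surjection $T_i$ of $Y$ by
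$$T_i(w,0)=(iw,0),\qquad T_i(w,m)=(w,m-1)\quad(m\geq1).$$
Then $\rho_i(f)=f\circ T_i$ is a unital injective endomorphism of the algebra
of bounded functions on $Y$. Regard $t$ as a function on $Y$ by setting
$t(w,0)=t(w)$ and $t(w,m)=1$ for $m\geq1$. Let $\A$ be the $C^*$--algebra
generated by the self-adjoint unitaries $\rho_\alpha(t)$, $|\alpha|\geq0$.

\stmt{Lemma 5.3}{For every $C$, the resulting bimodule has $ht(\A,X)=0$.}

\pf Let $\A_k$ be generated by the $\rho_\alpha(t)$ with $|\alpha|\leq k$.
These algebras are finite-dimensional, hence ranges of conditional
expectations. Their union is dense, and $\rho_i(\A_k)\subset\A_{k+1}$. So it
suffices to show that $\log\dim\A_k=o(k)$.

If $m>|\alpha|$ then $\rho_\alpha(t)(w,m)=1$. Otherwise it equals $t(\alpha'w)$,
where $\alpha'$ is $\alpha$ with its last $m$ letters deleted. Hence
$\dim\A_k\leq(k+1)n_k+1$, where $n_k$ is the number of distinct families
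$(t(\alpha w))_{|\alpha|\leq k}$ as $w$ varies. Put
$U=\lceil Ck^{2/3}\rceil+\ell+16$. We claim that this family is determined by
the following data.
\begin{description}
\item{\rm(i)} The first $U$ letters of $w$ (all of $w$ if it is shorter), the
labels $y_s(w)$ for $s\leq U$, and $g_1(w)\bmod2K^2$, or else the fact that
$N(w)=0$.
\item{\rm(ii)} For each integer $u$ with $|u|\leq U$, the parity of
$\sum y_s(w)\cdot\varepsilon_{s\ell+u}(w)$, summed over the $s\geq2$ with
$s\ell+u\geq0$.
\item{\rm(iii)} For each such $u$, the set of $n\in\{0,\dots,k\}$ for which
$|u+\Delta(\beta)|\leq C(n+|\beta|)^{2/3}$ for all prefixes $\beta$ of $w$.
\end{description}
The sets in (iii) are terminal segments. So there are $\exp O(U\log k)$
possible data, and the claim implies the lemma.

To prove the claim, let $n=|\alpha|\leq k$ and $u=\Delta(\alpha)$. If $\alpha$
is not admissible then $t(\alpha w)=1$. Otherwise $|u|\leq Ck^{2/3}$, and (iii)
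decides whether $\alpha w$ is admissible. In the exponent of $t(\alpha w)$
write $r=N(\alpha)+s$, so that $r\ell=n+s\ell+u$. The terms with $s\geq2$ and
$s\ell+u\geq0$ make up the sum in (ii). Every other term has $s\leq U$ and
$s\ell+u+16\leq U$, and so is determined by $\alpha$ and (i).\done

\noindent{\it Proof of Theorem 5.1.} Put $v=(x_1+x_2)/\sqrt2$ and
$v'=(x_3+x_4)/\sqrt2$, so that $a=2(v+v^*)$. By Lemmas 5.2 and 5.3, every
invariant state satisfies
$$h_\sigma(\theta)+\sigma(a)\leq(1-|\sigma(v)|^2)\log4+4|\sigma(v)|\leq4.
\eqno(5.3)$$

For the lower bound on the pressure, put $\chi(g)=K^{-1/2}|\sin(\pi g/2K)|$ and
$$I_y=\{g\in{\mathbb N}:2Ky<g<2K(y+1)\},\qquad0\leq y<K.$$
Then $\chi^2$ is a probability distribution on each $I_y$, with mean $2Ky+K$.
Consider independent pairs $(y_r,g_r)$, $r\geq1$, where $y_r$ is uniform and,
given $y_r$, the gap $g_r$ has distribution $\chi^2$ on $I_{y_r}$. The gaps are
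bounded and have mean $\ell$. By the law of the iterated logarithm,
$|\Delta(\beta)|/|\beta|^{2/3}$ is almost surely bounded over the nonempty
prefixes of an infinite word with these gaps. Choose $C$ so that with
probability at least $0.995$ all these prefixes are admissible.

Let $\xi_0\in\H$ be a unit vector whose state extends the character of $\A$
given by evaluation at $(\emptyset,0)$. Then
$tx_\alpha\xi_0=t(\alpha)x_\alpha\xi_0$. Fix $n$. For $g\in{\mathbb N}^n$ and
$y\in\{0,\dots,K-1\}^n$ put
$$\eta_g=v^{g_1-1}v'\cdots v^{g_n-1}v'\xi_0,\qquad
\xi_y=\sum_{g\in I_{y_1}\times\dots\times I_{y_n}}
\chi(g_1)\cdots\chi(g_n)\,\eta_g.$$
The $\eta_g$ are orthonormal, since $v$ and $v'$ are isometries with orthogonal
ranges. Let $\omega_n$ be the average over $y$ of the vector states of the
$\xi_y$ on $\B(\H)$.

We first compute the energy. For $j<n$, the operator $\theta^j(v)$ sends
$\eta_g$ to the vector in which $g_r$ is increased by one, where $r=r(j)$ is
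determined by $g_1+\dots+g_{r-1}\leq j<g_1+\dots+g_r$. Hence
$$\omega_n(\theta^j(v))={\mathbb E}\big[\chi(g_{r(j)}+1)/\chi(g_{r(j)})\big].$$
Each $r$ occurs for $g_r$ consecutive values of $j$. By symmetry of the sine,
$$\sum_{g\in I_y}g\,\chi(g)\chi(g+1)=(2Ky+K-\tfrac12)\cos(\pi/2K).$$
The strong law of large numbers and bounded convergence now give
$$\lim_n\frac1n\omega_n(a^{(n)})=4\Big(1-\frac1{2\ell}\Big)\cos\frac\pi{2K}
>4-\frac7\ell.\eqno(5.4)$$

We next bound the entropy, as in Nayak's bound for random access codes
\cite{Na}. Let $F=x_1x_2^*+x_2x_1^*+x_3x_4^*+x_4x_3^*$. For $j\leq|\alpha|$,
the self-adjoint unitary $\theta^{j-1}(F)$ acts on $x_\alpha\xi_0$ by flipping
the $j$th bit of $\alpha$. Let $1\leq r\leq n/\ell-1$ and $1\leq i\leq16$, and
put
$$b_{r,i}=t\,\theta^{r\ell+i-1}(F)\,t.$$
The vector $\eta_g$ is a uniform superposition over all choices of bits. By the
definition of $t$, it is therefore an eigenvector of $b_{r,i}$. If the words
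occurring in it are admissible, the eigenvalue is $(-1)^{y_{r,i}}$, where
$y_{r,i}$ is the $i$th digit of the label of $g_r$. So a measurement of
$b_{r,i}$ in the state $\xi_y$ returns $y_{r,i}$ with error probability at most
$0.005$ on average over $y$.

Let $\Omega=\{a,t,F\}$ and $(\phi,\psi,\B)\in\CPA(\Omega^{(n)},\delta)$. By
(3.1), $\psi\phi$ moves $b_{r,i}$ by at most $\delta+4\sqrt\delta$. Suppose
that $\delta\leq10^{-6}$. Then the measurement $\frac12(1\pm\phi(b_{r,i}))$ in
the state $\langle\psi(\cdot)\xi_y,\xi_y\rangle$ of $\B$ returns $y_{r,i}$ with
average error probability at most $0.01$. By monotonicity and Fano's
inequality, the conditional entropy of $y_{r,i}$ given $\B$ is at most
$H_2(0.01)<\log2-\frac12$. The digits $y_{r,i}$ are independent and uniform, so
(2.2) and (2.3) give $S(\omega_n\psi)\geq8(n/\ell-2)$. Therefore
$$\log\Tr e^{\phi(a^{(n)})}\geq8(n/\ell-2)+\omega_n(a^{(n)})-n\delta.$$
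Using (5.4) and letting $\delta\to0$, we conclude that
$P_\theta(a)\geq4+1/\ell$.\done

\noindent{\it Remark.} The lower bound uses the coefficient $t$. We have not
decided whether the variational principle holds for all self-adjoint elements
in the special case of the Cuntz algebras, where $\A={\mathbb C}$.

\section{Equilibrium states}

An invariant state is an {\it equilibrium state} for $a$ if
$h_\sigma(\theta)+\sigma(a)=P_\theta(a)$.

\sub{1.\ Diagonal potentials}

The diagonal subalgebra of \cite{KP} is $\D=\O_X^{(0)}\cap\C(\Lambda)'$. For
self-adjoint $a\in\D$ and a word $\alpha$ of length $n$ with $x_\alpha\neq0$,
let $a_\alpha$ be the maximum of the spectrum of $x_\alpha^*a^{(n)}x_\alpha$ in
$q_\alpha\O_Xq_\alpha$.

\stmt{Proposition 6.1}{If $ht(\A,X)=0$, then every self-adjoint $a\in\D$ has an
equilibrium state, and
$$P_\theta(a)=\lim_n\frac1n\log\sum_{|\alpha|=n,\ x_\alpha\neq0}e^{a_\alpha}.$$}

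\pf Let $\sigma$ be a gauge-invariant state attaining $p(a)=P_\theta(a)$, and
form $\tau$ as in Sect.\ 4 with $L=1$ and $u=1$. Then $\tau E_k=\tau$ for all
$k$, and $\tau(a)=\sigma(a)$. By Prop.\ 4.3,
$h_\tau(\theta)\geq h_\mu(T)\geq s(\sigma)$. So $\tau$ is an equilibrium state.

Let $Z_n$ be the sum in the statement. Since $a^{(n)}$ commutes with the
$p_\alpha$,
$$S(\sigma^{[n]})+n\sigma(a)\leq\sum_\alpha\sigma(p_\alpha)
\big(a_\alpha-\log\sigma(p_\alpha)\big)\leq\log Z_n,$$
and so $p(a)\leq\frac1n\log Z_n$. Conversely, choose states $\omega_\alpha$
with $\omega_\alpha(p_\alpha)=1$ and $\omega_\alpha(a^{(n)})=a_\alpha$, and put
$\omega_n=Z_n^{-1}\sum_\alpha e^{a_\alpha}\omega_\alpha$. The density matrix of
$\omega_n^{[n]}$ is diagonal with entries $e^{a_\alpha}/Z_n$. Hence
$\log Z_n=S(\omega_n^{[n]})+\omega_n(a^{(n)})$, and Lemma 3.2 completes the
proof.\done

For positive $a$ this is the formula of \cite[Thm.\ 6.2]{KP}. That formula uses
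$a^{(n+1)}$ for words of length $n$, which changes each exponent by at most
$\|a\|$.

\sub{2.\ Nonexistence of equilibrium states}

We now work in the Cuntz algebra $\O_4=C^*(x_1,\dots,x_4)$, whose
gauge-invariant part is $\U$. We keep the elements $v$, $z_n$, and
$a=2(v+v^*)$ of Sect.\ 5.

\stmt{Proposition 6.2}{There is a $\theta$--invariant state $\sigma$ on $\O_4$
with $s(\sigma)>4(1-|\sigma(v)|)$ such that the translation-invariant extension
$\omega$ of $\sigma|_\U$ to $M_4({\mathbb C})^{\otimes\mathbb Z}$ is pure. In
particular, $\omega$ is a translation-invariant pure state with positive mean
entropy.}

\pf By Theorem 5.1, Prop.\ 3.3, and restriction to $\O_4$, the maximum of
$s(\sigma)+\sigma(a)$ over the invariant states of $\O_4$ exceeds $4$. The
maximizers form a closed face, so one of them, say $\sigma$, is an extreme
invariant state. It satisfies $s(\sigma)>4(1-|\sigma(v)|)$. Since
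$s(\sigma)\leq\log4$, we have $\sigma(v)\neq0$.

Let $\xi$ be the GNS vector of $\sigma$, and let $0\leq b\leq1$ in $\O_4$. The
means $\frac1nb^{(n)}$ are asymptotically central in norm, because
$\theta^{j+1}(b)x_i=x_i\theta^j(b)$. By the mean ergodic theorem the limit
$c\mapsto\lim_n\frac1n\sigma(c\,b^{(n)})$ exists. It is a positive invariant
functional dominated by $\sigma$, so it equals $\sigma(b)\sigma$. Thus
$$\tfrac1nb^{(n)}\xi\to\sigma(b)\xi,\qquad b\in\O_4.\eqno(6.1)$$
In particular $\omega$ is extreme among translation-invariant states.

Fix $k$ and put $W_n=z_n\theta^{n+k}(z_n^*)\in\U$. By (6.1), both $W_n\xi$ and
$W_n^*\xi$ converge to $|\sigma(v)|^2\xi$. For $b\in\M_k$, the element
$\theta^n(b)$ commutes with $\theta^{n+k}(z_n^*)$, so (5.1) gives
$W_n\theta^n(b)=\theta^{n+1}(b)W_n$.

Now pass to the GNS representation of $\omega$, with cyclic vector
$\xi_\omega$, and write $\theta$ also for the two-sided shift. Let $b$ be any
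local observable. Suitable translates $V_n$ of the $W_n$, for a suitable $k$,
then satisfy
$$V_nb=\theta(b)V_n,\qquad V_n\xi_\omega\to|\sigma(v)|^2\xi_\omega,\qquad
V_n^*\xi_\omega\to|\sigma(v)|^2\xi_\omega.$$
For $c'$ in the commutant of the representation we get
$$\langle c'\theta(b)V_n\xi_\omega,\xi_\omega\rangle
=\langle c'b\,\xi_\omega,V_n^*\xi_\omega\rangle.$$
Let $n\to\infty$ and divide by $|\sigma(v)|^2$. We find that every positive
functional dominated by $\omega$ is translation-invariant. By extremality it is
a multiple of $\omega$, and so $\omega$ is pure.\done

\noindent{\it Remark.} Liu and van Luijk \cite[Thm.\ 2.2]{LL} show that a
translation-invariant pure state satisfies half-chain Haag duality if and only
if its mean entropy is zero. Hence this duality fails for $\omega$. Also, a
pure state has CNT entropy zero, so the CNT entropy of the shift can be smaller
than the mean entropy. This contradicts the general equality asserted in
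\cite{Moh}, if that is read as a statement about the CNT entropy.

\stmt{Corollary 6.3}{Some gauge-invariant self-adjoint element of $\O_4$ has no
equilibrium state. Thus the supremum in Theorem 2.1 need not be attained.}

\pf Let $\sigma$ be as in Prop.\ 6.2. Then $\omega_0=\sigma|_\U$ is an extreme
point of the metrizable Choquet simplex ${\cal K}$ of shift-invariant states on
$\U$. We make it a unique maximizer by a standard argument (cf.\ \cite{IP}).

The function equal to $s(\omega_0)$ at $\omega_0$ and to $\log4$ elsewhere is
concave and lower semicontinuous, and majorizes $s$. By Edwards' separation
theorem \cite{Al}, a continuous affine function lies between the two. Extreme
points of a metrizable simplex are exposed \cite{Al}. Adding a function which
exposes $\omega_0$, we obtain a continuous affine $f\geq s$ with equality only
at $\omega_0$.

Evaluations at self-adjoint elements of $\U$ are dense among the continuous
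affine functions on ${\cal K}$. They form a closed subspace, because $b$ and
$\frac1nb^{(n)}$ define the same function, whose norm is
$\lim_n\|\frac1nb^{(n)}\|$. So $-f$ is evaluation at some self-adjoint
$b\in\U$, and Theorem 2.1 gives $P_\theta(b)=0$.

Let $\sigma'$ be an invariant state of $\O_4$. By (2.3) and (3.2),
$h_{\sigma'}(\theta)\leq s(\sigma')$. So $h_{\sigma'}(\theta)+\sigma'(b)<0$ if
$\sigma'|_\U\neq\omega_0$. If $\sigma'|_\U=\omega_0$, then Lemma 5.2 gives
$$h_{\sigma'}(\theta)\leq(1-|\sigma(v)|^2)\log4\leq4(1-|\sigma(v)|)
<s(\sigma)=-\sigma'(b).$$
In neither case is $\sigma'$ an equilibrium state.\done

\end{document}
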